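\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The Newman--Penrose quantities of all orders in terms of the Geroch--Hansen multipole moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We determine the complete hierarchy of gravitational and electromagnetic Newman--Penrose quantities of a stationary Einstein--Maxwell spacetime. At every order the result is an explicit quadratic form in the Geroch--Hansen multipole moments, exact in the nonlinear theory and valid without further symmetry. For the Kerr solution only the first two members of the gravitational hierarchy vanish. For given non-zero mass and given angular momentum there is exactly one vacuum solution for which the whole hierarchy vanishes, and its hexadecapole is $48/49$ of the Kerr value.
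\end{abstract}

\section{Introduction}
Newman and Penrose \cite{NP} associated two infinite families of integrals with the expansions
\begin{equation}\label{expansions}
\Psi_0\sim\sum_{n\geq0}\Psi_0^n\,r^{-n-5},\qquad \phi_0\sim\sum_{n\geq0}\phi_0^n\,r^{-n-3}
\end{equation}
of the Weyl and Maxwell fields at null infinity, namely
\begin{equation}\label{NPdef}
G_{L,m}=\oint\Psi_0^{L-1}\,\overline{{}_2Y_{L,m}}\,dS\quad(L\geq2),\qquad
F_{L,m}=\oint\phi_0^{L}\,\overline{{}_1Y_{L,m}}\,dS\quad(L\geq1).
\end{equation}
We call them the Newman--Penrose (NP) quantities. For linear fields on Minkowski space they are all conserved. In the nonlinear vacuum theory the conservation law survives for the $G_{2,m}$, which are the NP constants. In Einstein--Maxwell theory the $F_{1,m}$ are conserved, and so are the $G_{2,m}$ after the addition of Maxwell terms \cite{ENP}. All the integrals \eqref{NPdef} are zero for stationary linear fields, so in a stationary spacetime they measure the nonlinearity of the field equations.

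The stationary values of the lowest quantities were given in \cite{NP,ENP} in terms of moments read off at null infinity. B\"ackdahl \cite{Backdahl} expressed the vacuum constants $G_{2,m}$ in terms of the Geroch--Hansen monopole, dipole and quadrupole \cite{Geroch,Hansen}. These constants vanish for the Kerr solution \cite{Bai} and, more generally, for asymptotically algebraically special stationary solutions \cite{WuShang}. The electrovacuum case of that statement is studied in \cite{ZWG}.

Less is known at higher order. Tafel \cite{Tafel} showed that the highest harmonic in each order of the stationary vacuum expansion is a multipole moment, but did not evaluate the lower harmonics at general order. Blanchet et al.\ \cite{BCFOS1,BCFOS2} transformed the multipolar metric to Bondi-type coordinates, at linear order for all multipoles and at quadratic order for selected low multipoles. Comp\`ere, Oliveri and Seraj \cite{COS} observed that, in non-radiative regions, the higher NP quantities are produced by nonlinear interactions and must be functionals of the multipole charges. The relation between higher-spin charges and the moments of stationary linear fields is discussed in \cite{KMR}. We know of no formula for $G_{L,m}$ or $F_{L,m}$ with general $L$.

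Such formulas are derived here, for all stationary Einstein--Maxwell fields with multipole moments and without NUT charge. Theorem~\ref{thm:expansion} gives every coefficient in \eqref{expansions} up to terms cubic in the moments, and shows that these terms do not reach the two highest harmonics. The exact values of all NP quantities follow in Theorem~\ref{thm:NP}. The result of \cite{Backdahl} is the vacuum case with $L=2$. Rather than solving the field equations order by order at null infinity, we work on the quotient manifold and integrate along the light rays. The cubic terms are controlled by comparing dimension with angular momentum, an idea that is used in \cite{SimonBeig,BCFOS1} to identify multipole moments.

The signature is $(+,-,-,-)$ and the units are Gaussian with $G=c=1$. Indices $a,b,c$ refer to the three-dimensional quotient manifold. The operator $\eth$ is normalised as in \cite{Backdahl}. Thus, if $\nu$ is the position vector on the unit sphere and $\mu=\eth\nu$, then $\mu\cdot\mu=0$, $\mu\cdot\bar\mu=1$ and $\eth\mu=0$. We put
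\begin{equation}\label{harmonics}
{}_1Y_{L,m}=\sqrt{\tfrac{2}{L(L+1)}}\,\eth Y_{L,m},\qquad
{}_2Y_{L,m}=2\sqrt{\tfrac{(L-2)!}{(L+2)!}}\,\eth^2Y_{L,m}.
\end{equation}

\section{Tetrad expressions}
The formulas of this section belong to the standard three-dimensional reduction \cite{Ernst,Perjes}. We derive them in the form that we need. Let the metric and the Maxwell field be invariant under a timelike Killing vector $\partial_t$ with norm $\lambda$. We work near infinity, where the manifold $V$ of Killing trajectories is the exterior of a ball, and write
\begin{equation}
g=\lambda\tau^2-\lambda^{-1}\gamma,\qquad\tau=dt+A .
\end{equation}
Here $\gamma$ is a Riemannian metric on $V$, with covariant derivative $D$ and oriented orthonormal coframe $e^a$. Dot and cross products are complex bilinear and refer to $\gamma$. Define the twist one-form $\omega$ and a complex one-form $K$ by
\begin{equation}
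dA=\lambda^{-2}{*\omega},\qquad K=\frac{d\lambda+i\omega}{2\lambda}.
\end{equation}

The two-forms $\Sigma^a=\tau\wedge e^a+i\lambda^{-1}{*e^a}$ are an orthogonal basis, of constant norm, for the self-dual two-forms. The Levi-Civita connection of $g$ induces on them the unique complex $SO(3)$ connection for which $\Sigma^a$ is covariantly closed. On the components of $Z_a\Sigma^a$ this connection is
\begin{equation}\label{connection}
\nabla Z=DZ+B\times Z,\qquad B^a=-\varepsilon_{abc}K_be^c+i\lambda K_a\tau .
\end{equation}
Indeed, both $D\Sigma^a$ and $-\varepsilon_{abc}B^b\wedge\Sigma^c$ are equal to $-2i\lambda^{-1}K_a\,e^1\wedge e^2\wedge e^3$.

Write the Maxwell field as $F=\re(\Phi_a\Sigma^a)$. The Maxwell equations and stationarity give $\Phi_a=D_a\Phi$ for a complex potential $\Phi$. The Einstein equations say that the curvature of \eqref{connection} is
\begin{equation}
\cR^a=-\tfrac i2W_{ab}\Sigma^b-i\Phi_a\bar\Phi_b\bar\Sigma^b,
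\end{equation}
where the symmetric trace-free tensor $W_{ab}$ represents the self-dual Weyl curvature. The connection is stationary, so contraction with $\partial_t$ turns $\cR$ into $-i\nabla(\lambda K)$. Hence
\begin{equation}
\tfrac12W_{ab}+\Phi_a\bar\Phi_b=D_b(\lambda K_a)+\lambda(K_aK_b-\gamma_{ab}K\cdot K).
\end{equation}
The antisymmetric part shows that $2\lambda K=d\cE+2\bar\Phi\,d\Phi$ for a function $\cE$, the Ernst potential, with $\lambda=\re\cE+|\Phi|^2$. What remains is
\begin{equation}\label{Weyl}
W_{ab}=D_aD_b\cE+2\bar\Phi D_aD_b\Phi+2\lambda(K_aK_b-\gamma_{ab}K\cdot K).
\end{equation}

Now let $l$ be the tangent of a null geodesic with affine parameter $r$ and $g(l,\partial_t)=1$. Let $m$ be the complex tetrad vector, parallel along the geodesic modulo $l$. If $\theta_0,\theta_a$ is the frame dual to $\lambda^{1/2}\tau,\lambda^{-1/2}e^a$, then $l=\lambda^{-1/2}(\theta_0+v^a\theta_a)$ and $m=\lambda^{1/2}Z^a\theta_a$ modulo $l$, where
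\begin{equation}\label{constraints}
v\cdot v=1,\qquad v\times Z=-iZ,\qquad\lambda Z\cdot\bar Z=1 .
\end{equation}
The second relation fixes the orientation of $V$, and with it the sign of the twist. It implies $v\cdot Z=Z\cdot Z=0$. Since $e^a(l)=v^a$, the geodesic projects to a curve $y(r)$ in $V$ with unit tangent $v$.

The two-form $l\wedge m=-Z_a\Sigma^a$ is parallel, and $B(l)=v\times K+iK$. This gives the equation for $Z$ below. The equation for $v$ then follows by differentiating $v\cdot Z=0$ and $v\cdot v=1$:
\begin{equation}\label{rays}
\begin{split}
dy/dr&=v,\\
DZ/dr&=2(K\cdot Z)v-(K\cdot v)Z,\\
Dv/dr&=2v\times(v\times\re K)-2v\times\im K .
\end{split}
\end{equation}
Finally, $\Sigma^a(l,m)=2Z^a$ and $\bar\Sigma^a(l,m)=0$, so that
\begin{equation}\label{scalars}
\Psi_0=iZ_a\cR^a(l,m)=W_{ab}Z^aZ^b,\qquad\phi_0=F(l,m)=Z^aD_a\Phi .
\end{equation}
The sign convention for the curvature is the one in which the Schwarzschild solution has $\Psi_2=-M/r^3$.

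\section{The quotient metric}
Introduce potentials $\xi$ and $q$ by
\begin{equation}\label{xiq}
\cE=\frac{1-\xi}{1+\xi},\qquad\Phi=\frac{q}{1+\xi}.
\end{equation}
With $\Theta=1-|\xi|^2+|q|^2$ and $s_a=\xi D_aq-qD_a\xi$, the field equations are \cite{Ernst,HP}
\begin{align}
\Theta D^aD_a\psi&=-2(\bar\xi D^a\xi-\bar qD^aq)D_a\psi\qquad(\psi=\xi,q),\label{ernst}\\
\Theta^2R_{ab}[\gamma]&=2\re\bigl(D_a\xi D_b\bar\xi-D_aqD_b\bar q+s_a\bar s_b\bigr).\label{ricci}
\end{align}

We assume that $V$ has coordinates $y^a$ in which $\gamma_{ab}$, $\xi$ and $q$ are smooth functions of $1/|y|$ and $y/|y|$ up to $1/|y|=0$, with
\begin{equation}\label{falloff}
\gamma_{ab}=\delta_{ab}+\cO(|y|^{-2}),\qquad\xi,q=\cO(|y|^{-1}).
\end{equation}
This holds whenever the Geroch--Hansen construction applies, that is, when $\Omega$, $\Omega^2\gamma$, $\xi/\sqrt\Omega$ and $q/\sqrt\Omega$ are smooth at a point $\Lambda$ at infinity and $\Omega$ satisfies the usual conditions there. To see this, take $y=x/|x|^2$, where $x$ are normal coordinates at $\Lambda$. The term of order $|y|^{-1}$ in $\gamma_{ab}$ is then $\kappa\delta_{ab}$ with $\kappa$ homogeneous of degree $-1$. Equation \eqref{ricci} forces $\partial_a\partial_b\kappa=0$, so $\kappa=0$.

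Let $M_j$ and $Q_j$ be complex spherical harmonics of degree $j$. Give them and their conjugates the \emph{weight} $j+1$. We call a tensor field or a spin-weighted function on the sphere \emph{universal of weight $n$} if it is a fixed, rotation-equivariant polynomial in these variables, all of whose monomials have total weight $n$.

Consider the part of polynomial degree $p$ of such a field. It is an equivariant linear image of tensor products of $p$ representations whose angular momenta add up to $n-p$. Therefore
\begin{equation}\label{counting}
\text{a universal term of weight $n$ and degree $p$ has angular momentum}\leq n-p .
\end{equation}
For a scalar or spin-weighted function this is a bound on the degree of the harmonics that occur.

In vacuum, the next two lemmas are essentially due to Simon and Beig \cite{SimonBeig}; for the Einstein--Maxwell moments see \cite{Simon,HP}. We include proofs because we need the grading by $p$.

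\begin{lemma}\label{lem:normal}
After a change of coordinates $y\mapsto y+\cO(|y|^{-1})$ we have, with $\nu=y/|y|$,
\begin{equation}\label{normal}
\xi\sim\sum_{n\geq1}\frac{M_{n-1}+\xi_n}{|y|^n},\qquad
q\sim\sum_{n\geq1}\frac{Q_{n-1}+q_n}{|y|^n},\qquad
\gamma\sim\delta+\sum_{n\geq2}\frac{\gamma_n}{|y|^n}.
\end{equation}
Here $M_j(\nu)$ and $Q_j(\nu)$ are harmonics of degree $j$. The coefficients $\xi_n,q_n,\gamma_n$ are universal of weight $n$, and are equivariant under reflections as well. Only odd degrees $p\geq3$ occur in $\xi_n$ and $q_n$, and only even degrees $p\geq2$ in $\gamma_n$.
\end{lemma}

\begin{proof}
Suppose that the terms of order less than $n$ have the stated form. If $n=1$ there is nothing to prove for $\gamma$. If $n\geq2$, let $\sigma$ be the term of $\gamma$ that is homogeneous of degree $-n$. The part of \eqref{ricci} of degree $-n-2$ reads $T\sigma=S$, where $T$ is the linearised Ricci operator of flat space. The source $S$ is built from terms of lower order. It is universal of weight $n$, with even degrees $p\geq2$.

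The operator $T$ commutes with $O(3)$. It therefore acts between the finite-dimensional spaces of homogeneous tensors with angular momentum at most $n-2$, and by \eqref{counting} $S$ lies in the image of this restriction. Let $T^+$ be the Moore--Penrose inverse of the restriction with respect to the $L^2$ products on the sphere. Then $\gamma_n|y|^{-n}=T^+S$ is a universal solution with the required degrees.

The difference $\sigma-T^+S$ has vanishing linearised Ricci tensor, and hence, in three dimensions, vanishing linearised curvature. It therefore equals $2\partial_{(a}\eta_{b)}$ for a vector field $\eta$ on $\mathbb R^3\setminus\{0\}$. By homogeneity, $(y\cdot\partial+n-1)\eta$ is a Euclidean Killing vector. The operator $y\cdot\partial+n-1$ is invertible on the Killing vectors, so we may take $\eta$ homogeneous of degree $1-n$. Replacing $y$ by $y+\eta$ removes the difference. All other changes in $\gamma$, $\xi$ and $q$ are of order higher than $n$.

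By \eqref{ernst}, the operator $\Delta_{S^2}+n(n-1)$ maps the coefficient of $|y|^{-n}$ in $\xi$ to a universal function of weight $n$ with odd degrees $p\geq3$. This function contains only harmonics of degree at most $n-3$, and on these the operator is invertible. That defines $\xi_n$. The kernel of the operator consists of the harmonics of degree $n-1$, which gives $M_{n-1}$. The same argument applies to $q$. By Borel's lemma, the successive coordinate changes can be realised by a single smooth one.
\end{proof}

\section{Geroch--Hansen multipole moments}
Let $h=\Omega^2\gamma$, and let $\tilde D$ and $\tilde R_{ab}$ be its covariant derivative and Ricci tensor. Starting from $P=\xi/\sqrt\Omega$, the gravitational moments are the values at $\Lambda$ of the tensors
\begin{equation}\label{GH}
P_{a_1\dots a_n}=C\Bigl[\tilde D_{a_1}P_{a_2\dots a_n}-\tfrac{(n-1)(2n-3)}{2}\tilde R_{a_1a_2}P_{a_3\dots a_n}\Bigr],
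\end{equation}
where $C$ is the projection onto symmetric trace-free tensors \cite{Geroch,Hansen}. In vacuum, $P$ is the potential used in \cite{Backdahl}. The electromagnetic moments are obtained in the same way from $q/\sqrt\Omega$.

\begin{lemma}\label{lem:moments}
Take $\Omega=|y|^{-2}$ and $x=y/|y|^2$, with $y$ as in Lemma~\ref{lem:normal}. Then $h$, $\xi/\sqrt\Omega$ and $q/\sqrt\Omega$ are smooth at the point $\Lambda$ given by $x=0$, and
\begin{equation}\label{Mj}
M_j=\frac1{j!}P_{a_1\dots a_j}(\Lambda)\,\nu^{a_1}\cdots\nu^{a_j}.
\end{equation}
The $Q_j$ are related to the electromagnetic moments by the same formula.
\end{lemma}

\begin{proof}
The components of $h$ in the coordinates $x$ are those of $\gamma$ conjugated by the reflection $\delta_{ab}-2\nu_a\nu_b$. The coefficient of $|x|^n$ in $h_{ab}$ is thus universal of weight $n$, with even degrees $p\geq2$. By \eqref{counting}, its Cartesian components contain only harmonics of degree at most $(n-2)+2=n$. Equivariance under $y\mapsto-y$ shows that they have parity $(-1)^{n-p}=(-1)^n$. After multiplication by $|x|^n$ they are therefore polynomials in $x$.

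In the same way, the coefficient of $|x|^{n-1}$ in $P$ has degree at most $n-1$ and parity $(-1)^{n-1}$. The same holds for $q/\sqrt\Omega$. This proves smoothness. Since $\Omega=|x|^2$ and $h_{ab}=\delta_{ab}+\cO(|x|^2)$, we also have $\Omega=0$, $\tilde D_a\Omega=0$ and $\tilde D_a\tilde D_b\Omega=2h_{ab}$ at $\Lambda$.

By \eqref{GH}, the right-hand side of \eqref{Mj} is universal of weight $j+1$. It is a harmonic of degree $j$, so \eqref{counting} excludes all terms with $p\geq2$. The linear term can be computed with the flat metric and the potential $\sum_jM_j|x|^j$, and it equals $M_j$.
\end{proof}

From now on we call $M_j$ and $Q_j$ the multipole moments. The absence of NUT charge means that $M=M_0$ is real. It is the mass, while $Q_0$ combines the electric and magnetic charges.

As usual, the moments depend on a choice of origin, under which they transform as in flat space \cite{Geroch,Beig}. Here that choice is the freedom to replace $y$ by $y+y_0$ before applying Lemma~\ref{lem:normal}, which changes $M_1$ into $M_1+My_0\cdot\nu$. For $M\neq0$ the condition $\re M_1=0$ singles out the centre of mass.

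\section{Bondi coordinates}
We next construct the null coordinates that belong to a given origin. By \eqref{normal}, the Christoffel symbols of $\gamma$ are $\cO(|y|^{-3})$ and $K=My/|y|^3+\cO(|y|^{-3})$. Put $X=y-rv$. Because $M$ is real, the equations \eqref{rays} take the Cartesian form
\begin{equation}
\frac{dv}{dr}=\cO(r^{-3}),\qquad\frac{dZ}{dr}=\cO(r^{-2}),\qquad\frac{dX}{dr}=-r\frac{dv}{dr}=\cO(r^{-2}),
\end{equation}
where the right-hand sides are smooth functions of $(1/r,X,v,Z)$. With $1/r$ as the independent variable, this system is regular at $1/r=0$. For each $\nu$ on the unit sphere there is therefore exactly one solution with
\begin{equation}\label{data}
v\to\nu,\qquad Z\to\mu,\qquad X\to-M\nu\qquad\text{as }r\to\infty .
\end{equation}
It is smooth in $1/r$ and $\nu$. The relations \eqref{constraints} hold along it, since they define a smooth submanifold to which the system is tangent for $1/r>0$, and by continuity also for $1/r=0$. In particular,
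\begin{equation}\label{rayasympt}
y=(r-M)\nu+\cO(r^{-1}),\qquad v=\nu+\cO(r^{-2}),
\end{equation}
so these curves foliate a neighbourhood of infinity in $V$. Their lifts form a stationary congruence of null geodesics with tangent $l$.

\begin{lemma}\label{lem:bondi}
The one-form $g(l,\cdot)$ equals $du$ for a function $u$. The coordinates $(u,r,\nu)$ are Bondi coordinates with affine radial parameter (Newman--Unti coordinates), with $\partial_u=\partial_t$ and vanishing asymptotic shear. In these coordinates $\Psi_0^n$ is universal of weight $n+3$, and $\phi_0^n$ is universal of weight $n+2$.
\end{lemma}

\begin{proof}
We have $g(l,\cdot)=\tau-\lambda^{-1}\gamma(v,\cdot)$, and \eqref{rayasympt} gives
\begin{equation}\label{du}
g(l,\cdot)=\tau-(1+2M/|y|)\,d|y|+\cO(|y|^{-2}).
\end{equation}
The exterior derivative of this form is a closed two-form on $V$. It is annihilated by $v$, because $l$ is null and affinely geodesic. In the coordinates $(r,\nu)$ it is thus an $r$-independent two-form on the sphere. Its Cartesian components are $\cO(r^{-3})$, since $dA=\cO(|y|^{-3})$. As a form on the sphere it is then $\cO(r^{-1})$, so it vanishes. Hence $g(l,\cdot)=du$, and $\partial_tu=1$.

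The metric induced on a sphere of constant $u$ and $r$ is the part of $-\lambda^{-1}\gamma$ orthogonal to $v$. If $d\nu^2$ is the unit round metric, it equals
\[
-(1+2M/r)(r-M)^2\bigl(d\nu^2+\cO(r^{-2})\bigr)=-r^2\bigl(d\nu^2+\cO(r^{-2})\bigr).
\]
There is no term linear in $r$. The asymptotic shear is therefore zero, and the origin of $r$ is the standard one, for which the convergence is $-r^{-1}+\cO(r^{-3})$.

The Taylor coefficients of the solution are determined recursively by \eqref{rays} and \eqref{data}. These equations are invariant under rotations and under a simultaneous scaling of $y$ and $r$. By Lemma~\ref{lem:normal}, the coefficients of $r^{-n}$ in $y/r$, $v$ and $Z$ are therefore universal of weight $n$. By \eqref{Weyl} and \eqref{scalars}, the same is true for $r^2\Psi_0$ and $r\phi_0$.
\end{proof}

Two shear-free Bondi frames with $\partial_u=\partial_t$ differ by a rotation and a translation; see for instance \cite{Tafel}. By \eqref{du}, a shift of the origin by $y_0$ changes $u$ at null infinity by $-y_0\cdot\nu$, up to a constant. Our construction thus produces all such frames, which are the frames used in \cite{Backdahl,WuShang}. Below, the moments and the Bondi frame always refer to the same origin.

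\section{The Weyl and Maxwell expansions}
We now compute the terms of degree one and two in the moments. The linear parts of $\xi$ and $q$ are the formal harmonic series
\begin{equation}
f=\sum_{k\geq0}M_k|y|^{-k-1},\qquad\chi=\sum_{k\geq0}Q_k|y|^{-k-1}.
\end{equation}
Let $\simeq$ denote equality up to terms of degree at least three. Lemma~\ref{lem:normal} and \eqref{xiq} give
\begin{equation}\label{second}
\cE\simeq1-2f+2f^2,\qquad\Phi\simeq\chi-f\chi .
\end{equation}
To first order, $\gamma$ is flat and $K=-df$.

Subscripts $\nu,\mu,\bar\mu$ will denote Cartesian derivatives along these vectors, evaluated at $y=r\nu$. A subscript $\nu$ acts as $\partial_r$. Since $\eth\nu=\mu$ and $\eth\mu=0$, a string of $s$ subscripts $\mu$ turns $f$ into $\sum_k\eth^sM_k\,r^{-k-s-1}$. By the Laplace equation, a pair $\mu\bar\mu$ can be replaced by $-\frac12\nu\nu$. In this way
\begin{equation}\label{derivatives}
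\begin{aligned}
f_{\mu\nu}&=-\sum_k(k+2)\,\eth M_k\,r^{-k-3},&
f_{\mu\bar\mu}&=-\tfrac12\sum_k(k+1)(k+2)M_k\,r^{-k-3},\\
f_{\mu\mu\nu}&=-\sum_k(k+3)\,\eth^2M_k\,r^{-k-4},&
f_{\mu\mu\bar\mu}&=-\tfrac12\sum_k(k+2)(k+3)\,\eth M_k\,r^{-k-4},
\end{aligned}
\end{equation}
and likewise for $\chi$.

To first order, \eqref{rays} reads $dZ/dr=f_\nu\mu-2f_\mu\nu$ and $\mu\cdot dv/dr=2f_\mu$, with $\nu\cdot dv/dr=0$. The solution with the data \eqref{data} is, to this order,
\begin{equation}\label{firstorder}
Z=(1+f)\mu+\alpha\nu,\qquad v=\nu-\alpha\bar\mu-\bar\alpha\mu,\qquad y=(r-M)\nu+\beta\bar\mu+\bar\beta\mu,
\end{equation}
where
\begin{equation}\label{alphabeta}
\alpha=2\int_r^\infty f_\mu\,dr=\sum_{j\geq1}\frac{2\,\eth M_j}{(j+1)\,r^{j+1}},\qquad
\beta=\int_r^\infty\alpha\,dr=\sum_{j\geq1}\frac{2\,\eth M_j}{j(j+1)\,r^{j}}.
\end{equation}

Inserting \eqref{second} into \eqref{Weyl} and using $Z\cdot Z=0$, we find
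\[
\Psi_0\simeq-2Z^aZ^b(\partial_a\partial_bf)(y)+4ff_{\mu\mu}+6f_\mu^2+2\bar\chi\chi_{\mu\mu}.
\]
Now expand the first term, and also $\phi_0\simeq Z^a(\partial_a\chi)(y)-f\chi_\mu-\chi f_\mu$, by means of \eqref{firstorder}. The terms $ff_{\mu\mu}$ and $f\chi_\mu$ cancel, which leaves
\begin{align}
\Psi_0&\simeq-2f_{\mu\mu}+6f_\mu^2-4\alpha f_{\mu\nu}-2\beta f_{\mu\mu\bar\mu}+2Mf_{\mu\mu\nu}-2\bar\beta f_{\mu\mu\mu}+2\bar\chi\chi_{\mu\mu},\label{Psi0}\\
\phi_0&\simeq\chi_\mu-\chi f_\mu+\alpha\chi_\nu+\beta\chi_{\mu\bar\mu}-M\chi_{\mu\nu}+\bar\beta\chi_{\mu\mu}.\label{phi0}
\end{align}

Put $L=j+k$. By \eqref{derivatives} and \eqref{alphabeta}, the second, third and fourth terms of \eqref{Psi0} contribute $\eth M_j\,\eth M_k\,r^{-L-4}$ with the coefficient
\[
6+\frac{8(k+2)}{j+1}+\frac{2(k+2)(k+3)}{j(j+1)}=\frac{2(L+3)(L+2j+2)}{j(j+1)}.
\]
The corresponding terms of \eqref{phi0} contribute $-Q_k\,\eth M_j\,r^{-L-3}$ with the coefficient
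\[
1+\frac{2(k+1)}{j+1}+\frac{(k+1)(k+2)}{j(j+1)}=\frac{(L+1)(L+2)}{j(j+1)}.
\]
The other terms can be read off directly. By Lemma~\ref{lem:bondi}, both $\Psi_0^{L-1}$ and $\phi_0^L$ have weight $L+2$, so \eqref{counting} bounds the harmonics in the omitted terms by $L-1$. We have proved the following.

\begin{theorem}\label{thm:expansion}
Consider a stationary Einstein--Maxwell field that satisfies \eqref{falloff} and has no NUT charge, in a shear-free Bondi frame with $\partial_u=\partial_t$. With $k=L-j$ in all sums, we have for $L\geq1$
\begin{equation}\label{Psiresult}
\begin{split}
\Psi_0^{L-1}={}&-2\eth^2M_{L+1}+2(L+3)\Biggl[\,\sum_{j=1}^{L-1}\frac{L+2j+2}{j(j+1)}\,\eth M_j\,\eth M_k-M\,\eth^2M_L\Biggr]\\
&-\sum_{j=1}^{L-3}\frac{4}{j(j+1)}\,\bar\eth\bar M_j\,\eth^3M_k+2\sum_{j=0}^{L-2}\bar Q_j\,\eth^2Q_k+R_L,
\end{split}
\end{equation}
and for $L\geq0$
\begin{equation}\label{phiresult}
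\begin{split}
\phi_0^{L}={}&\eth Q_{L+1}+(L+2)\Biggl[M\,\eth Q_L-\sum_{j=1}^{L}\frac{L+1}{j(j+1)}\,Q_k\,\eth M_j\Biggr]\\
&+\sum_{j=1}^{L-2}\frac{2}{j(j+1)}\,\bar\eth\bar M_j\,\eth^2Q_k+R'_L .
\end{split}
\end{equation}
The remainders $R_L$ and $R_L'$ are universal polynomials in the moments, with terms of degree at least three. They contain only harmonics of degree at most $L-1$.
\end{theorem}

\section{Newman--Penrose quantities}
It remains to project \eqref{Psiresult} and \eqref{phiresult} onto the harmonics of degree $L$. Call this projection $\Pi$. For harmonics $Y$ and $Y'$ of degrees $j$ and $k$, with $j+k=L$, let $Y\circ Y'=\Pi(YY')$. In terms of symmetric trace-free tensors, this is the product $C[T\otimes T']$. It makes the direct sum of the spaces of harmonics into the ring $\mathbb C[\nu_1,\nu_2,\nu_3]/(\nu\cdot\nu)$, which has no zero divisors.

If $Y=T(\nu,\dots,\nu)$, then $\eth^sY$ is $j!/(j-s)!$ times $T$ evaluated on $s$ vectors $\mu$ and $j-s$ vectors $\nu$. Likewise $\bar\eth Y=jT(\bar\mu,\nu,\dots,\nu)$. Each product in Theorem~\ref{thm:expansion} is thus a multiple of $T\otimes T'$ evaluated on such vectors. The projection $\Pi$ replaces $T\otimes T'$ by $C[T\otimes T']$, because the other irreducible parts have angular momentum less than $L$. In the trace-free tensor, a pair $\mu,\bar\mu$ can be replaced by $-\frac12\nu,\nu$. This yields
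\begin{equation}\label{projections}
\begin{aligned}
\Pi(\eth Y\,\eth Y')&=\tfrac{jk}{L(L-1)}\,\eth^2(Y\circ Y'),&
\Pi(Y'\,\eth Y)&=\tfrac jL\,\eth(Y\circ Y'),\\
\Pi(\bar\eth Y\,\eth^3Y')&=-\tfrac{jk(k-1)(k-2)}{2L(L-1)}\,\eth^2(Y\circ Y'),&
\Pi(\bar\eth Y\,\eth^2Y')&=-\tfrac{jk(k-1)}{2L}\,\eth(Y\circ Y'),\\
\Pi(Y\,\eth^2Y')&=\tfrac{k(k-1)}{L(L-1)}\,\eth^2(Y\circ Y').
\end{aligned}
\end{equation}
The linear terms and the remainders in Theorem~\ref{thm:expansion} are annihilated by $\Pi$. Consequently $\Pi\Psi_0^{L-1}=\frac{2}{L(L-1)}\eth^2\cG_L$ and $\Pi\phi_0^L=\frac1L\eth\cF_L$, with $\cG_L$ and $\cF_L$ as below. Together with \eqref{harmonics}, this proves the main result.

\begin{theorem}\label{thm:NP}
Under the assumptions of Theorem~\ref{thm:expansion}, the NP quantities are exactly
\begin{equation}
G_{L,m}=\sqrt{\frac{(L+1)(L+2)}{L(L-1)}}\oint\cG_L\overline{Y_{L,m}}\,dS,\qquad
F_{L,m}=\sqrt{\frac{L+1}{2L}}\oint\cF_L\overline{Y_{L,m}}\,dS,
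\end{equation}
where, with $k=L-j$,
\begin{align}
\cG_L={}&(L+3)H_L+\sum_{j=1}^{L-3}\frac{k(k-1)(k-2)}{j+1}\,\bar M_j\circ M_k+\sum_{j=0}^{L-2}k(k-1)\,\bar Q_j\circ Q_k,\label{G}\\
H_L={}&\sum_{j=1}^{L-1}\frac{k(L+2j+2)}{j+1}\,M_j\circ M_k-L(L-1)MM_L,\label{H}\\
\cF_L={}&(L+2)\Biggl[LMQ_L-\sum_{j=1}^{L}\frac{L+1}{j+1}\,M_j\circ Q_k\Biggr]-\sum_{j=1}^{L-2}\frac{k(k-1)}{j+1}\,\bar M_j\circ Q_k .\label{F}
\end{align}
\end{theorem}

The first electromagnetic quantity is $\cF_1=3(MQ_1-Q_0M_1)$, which has the form found in \cite{ENP}. In vacuum, the first gravitational ones are
\begin{equation}\label{low}
\begin{split}
\cG_2&=15M_1\circ M_1-10MM_2,\\
\cG_3&=60M_1\circ M_2-36MM_3,\\
\cG_4&=105M_1\circ M_3+\tfrac{140}{3}M_2\circ M_2-84MM_4+3\bar M_1\circ M_3 .
\end{split}
\end{equation}
The first line is the formula of \cite{Backdahl}. For example, with axisymmetry it gives $G_{2,0}=2\sqrt{30\pi}\,(2P_z^2-MP_{zz})$, with the same normalisation as there. From $L=4$ on, the complex conjugate moments enter. They come from the deflection $\bar\beta$ of the rays in \eqref{firstorder}.

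The NP quantities can be used in place of the higher moments. We use the theorem of Beig and Simon \cite{BeigSimon} and Kundu \cite{Kundu} that two stationary asymptotically flat vacuum solutions with non-zero mass and the same moments are isometric near infinity.

\begin{corollary}\label{cor:determine}
Let $M\neq0$ and $|Q_0|^2\neq L(L+3)M^2$ for all $L\geq2$, which holds in particular if $|Q_0|^2<10M^2$. Then $M$, $Q_0$, $M_1$ and the NP quantities determine all multipole moments. In vacuum they determine the spacetime near infinity.
\end{corollary}

\begin{proof}
First, $\cF_1$ determines $Q_1$. For $L\geq2$, and up to terms with moments of order less than $L$,
\[
\frac{\cG_L}{L(L-1)}=-(L+3)MM_L+\bar Q_0Q_L,\qquad\frac{\cF_L}{L+2}=-Q_0M_L+LMQ_L .
\]
The determinant of this system is $|Q_0|^2-L(L+3)M^2\neq0$, so the moments follow by induction.
\end{proof}

\section{The Kerr solution and vanishing NP quantities}
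In this section the spacetime is vacuum. Let $\mathrm P_j$ be the Legendre polynomials and $c_j=\binom{2j}{j}$. About the centre of mass, the Kerr solution has the moments \cite{Hansen}
\begin{equation}\label{Kerr}
M_j=M(ia)^j\mathrm P_j(\cos\theta)=Mc_jw^{\circ j},\qquad w=\tfrac12ia\cos\theta,
\end{equation}
where $w^{\circ j}$ is the $j$-th power with respect to $\circ$.

For moments of this form all $H_L$ vanish. To see this, put $s=\sqrt{1-4z}$, so that
\[
c(z)=\sum_{j\geq0}c_jz^j=\frac1s,\qquad\hat c(z)=\sum_{j\geq0}\frac{c_jz^j}{j+1}=\frac2{1+s}.
\]
The coefficient in \eqref{H} can be written as $3k+k(k-1)/(j+1)$. Hence $H_L$ is $M^2w^{\circ L}$ times the coefficient of $z^L$ in
\[
3z(c-1)c'+z^2(\hat c-2)c''=\frac{6z(1-s)}{s^4}-\frac{24z^2}{s^4(1+s)}=0 .
\]
Conversely, for $M\neq0$ the equations $H_L=0$ determine all moments from $M$ and $M_1$. By the uniqueness theorem, a vacuum solution with $M\neq0$ is therefore a Kerr solution near infinity if and only if all $H_L$ vanish in its centre-of-mass frame. The NP quantities themselves behave differently.

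\begin{corollary}\label{cor:Kerr}
In the centre-of-mass frame of the Kerr solution,
\begin{equation}\label{GKerr}
\cG_L=M^2w^{\circ L}\sum_{j=1}^{L-3}(-1)^j\,\frac{k(k-1)(k-2)}{j+1}\,c_jc_k .
\end{equation}
Thus $\cG_2=\cG_3=0$ and $\cG_4=-\frac{12}{7}M^2a^4\mathrm P_4(\cos\theta)$. If $Ma\neq0$, then $\cG_L\neq0$ for every $L\geq4$.
\end{corollary}

\begin{proof}
The formula follows from \eqref{G}, $H_L=0$ and $\bar w=-w$. The ratio of the absolute values of the terms with indices $j+1$ and $j$ is
\[
\frac{4j+2}{j+2}\cdot\frac{k-3}{4k-2}<1 .
\]
For $L\geq4$ the alternating sum is therefore strictly negative.
\end{proof}

The quantities with $L\geq4$ depend on the origin, in contrast to the NP constants. A Schwarzschild solution centred at a distance $z_0$ along the axis has the moments \eqref{Kerr} with $ia$ replaced by $z_0$. Then \eqref{GKerr} holds without the factor $(-1)^j$, and is non-zero for all $L\geq4$ unless $Mz_0=0$. To obtain invariants of the spacetime one should use the centre-of-mass frame.

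This example also gives an independent check of the conjugate term in \eqref{Psiresult}. Let $R$ be the Schwarzschild radial coordinate. Along each ray, $R^5\Psi_0$ is constant by the Walker--Penrose integral \cite{WalkerPenrose}. Moreover $(dR/dr)^2=1-b^2R^{-2}+2Mb^2R^{-3}$ with $b=z_0\sin\theta$. The first $M$-dependent term in the expansion of $R$ is $-Mb^2/(2r^2)$. Hence the first term of order $M^2$ in $\Psi_0$ occurs in $\Psi_0^3$, and equals
\[
\tfrac52Mb^2\Psi_0^0=-15M^2z_0^4\sin^2\theta\,(\eth\cos\theta)^2 .
\]
In \eqref{Psiresult} the square bracket vanishes for $L=2,3,4$. What is left at this order is $-2\,\bar\eth\bar M_1\,\eth^3M_3$, which has the same value.

Finally, we find the solutions whose NP quantities all vanish. We use the existence theorem of B\"ackdahl \cite[Theorem~8]{BackdahlAxi}, which in our notation reads as follows. If $u_0$ is real and $\sum_ju_jz^j$ has a positive radius of convergence, then there is a stationary axisymmetric vacuum solution near infinity, analytic at $\Lambda$ and without NUT charge, with $M_j=u_j(\cos\theta)^{\circ j}$.

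\begin{corollary}\label{cor:vanishing}
For all real $M\neq0$ and $a$, there is a stationary vacuum solution with mass $M$ and angular momentum $Ma$ whose $G_{L,m}$ all vanish in the centre-of-mass frame. It is unique near infinity up to isometry, and it is axisymmetric. Its moments agree with those of the Kerr solution through the octupole, but
\begin{equation}
M_4=\tfrac{48}{49}\,Ma^4\,\mathrm P_4(\cos\theta).
\end{equation}
If instead $M=0$ and all $G_{L,m}$ vanish, then all multipole moments vanish.
\end{corollary}

\begin{proof}
Let $M\neq0$. After a rotation, $M_1=iMa\cos\theta$. The equations $\cG_L=0$ then have a unique solution, which is of the form $M_j=u_j(\cos\theta)^{\circ j}$. Uniqueness of the spacetime follows from Corollary~\ref{cor:determine}.

For $1\leq j\leq L-1$ we have
\[
\frac{k(L+2j+2)}{j+1}\leq\frac32L(L-1),\qquad\frac{k(k-1)(k-2)}{(j+1)(L+3)}\leq\frac12L(L-1).
\]
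Thus $|u_L|\leq2|M|^{-1}\sum_{j=1}^{L-1}|u_j||u_{L-j}|$. The series $\sum_{j\geq1}|u_j|z^j$ is therefore majorised by the analytic solution of $U=|u_1|z+2U^2/|M|$ with $U(0)=0$. It converges near $z=0$, so the spacetime exists.

The equations $\cG_2=\cG_3=0$ give the Kerr values of $M_2$ and $M_3$. By \eqref{low} and Corollary~\ref{cor:Kerr}, the equation $\cG_4=0$ becomes
\[
-84M\bigl(M_4-Ma^4\mathrm P_4\bigr)-\tfrac{12}{7}M^2a^4\mathrm P_4=0,
\]
which gives the stated hexadecapole.

Now let $M=0$, and suppose that $M_j$ is the first non-zero moment. Then
\[
\cG_{2j}=\frac{j}{j+1}\,M_j\circ\bigl[(2j+3)(4j+2)M_j+(j-1)(j-2)\bar M_j\bigr].
\]
The bracket is non-zero, because its two coefficients have different absolute values. The product $\circ$ has no zero divisors, so $\cG_{2j}\neq0$.
\end{proof}

Hence the vanishing of the NP constants for the Kerr solution extends by exactly one step in the hierarchy. A rotating vacuum solution whose whole hierarchy vanishes in the centre-of-mass frame is never a Kerr solution.

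\begin{thebibliography}{99}
\bibitem{BackdahlAxi} {\sc T. B\"ackdahl}, Axisymmetric stationary solutions with arbitrary multipole moments, {\it Class. Quantum Grav.} {\bf 24} (2007), 2205; arXiv:gr-qc/0612043.
\bibitem{Backdahl} {\sc T. B\"ackdahl}, Relating the Newman--Penrose constants to the Geroch--Hansen multipole moments, arXiv:0905.3292 (2009).
\bibitem{Bai} {\sc S. Bai et al.}, Light cone structure near null infinity of the Kerr metric, {\it Phys. Rev. D} {\bf 75} (2007), 044003.
\bibitem{Beig} {\sc R. Beig}, The multipole expansion in general relativity, {\it Acta Phys. Austriaca} {\bf 53} (1981), 249.
\bibitem{BeigSimon} {\sc R. Beig and W. Simon}, On the multipole expansion for stationary space-times, {\it Proc. R. Soc. Lond. A} {\bf 376} (1981), 333.
\bibitem{BCFOS1} {\sc L. Blanchet, G. Comp\`ere, G. Faye, R. Oliveri and A. Seraj}, Multipole expansion of gravitational waves: from harmonic to Bondi coordinates, arXiv:2011.10000 (2020).
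\bibitem{BCFOS2} {\sc L. Blanchet, G. Comp\`ere, G. Faye, R. Oliveri and A. Seraj}, Multipole expansion of gravitational waves: memory effects and Bondi aspects, arXiv:2303.07732 (2023).
\bibitem{COS} {\sc G. Comp\`ere, R. Oliveri and A. Seraj}, Metric reconstruction from celestial multipoles, {\it JHEP} {\bf 11} (2022), 001; arXiv:2206.12597.
\bibitem{Ernst} {\sc F. J. Ernst}, New formulation of the axially symmetric gravitational field problem. II, {\it Phys. Rev.} {\bf 168} (1968), 1415.
\bibitem{ENP} {\sc A. R. Exton, E. T. Newman and R. Penrose}, Conserved quantities in the Einstein--Maxwell theory, {\it J. Math. Phys.} {\bf 10} (1969), 1566.
\bibitem{Geroch} {\sc R. Geroch}, Multipole moments. II. Curved space, {\it J. Math. Phys.} {\bf 11} (1970), 2580.
\bibitem{Hansen} {\sc R. O. Hansen}, Multipole moments of stationary space-times, {\it J. Math. Phys.} {\bf 15} (1974), 46.
\bibitem{HP} {\sc C. Hoenselaers and Z. Perj\'es}, Multipole moments of axisymmetric electrovacuum spacetimes, {\it Class. Quantum Grav.} {\bf 7} (1990), 1819.
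\bibitem{KMR} {\sc A. Kmec, L. Mason and R. Ruzziconi}, Quasi-local celestial charges and multipoles, arXiv:2604.13362 (2026).
\bibitem{Kundu} {\sc P. Kundu}, On the analyticity of stationary gravitational fields at spatial infinity, {\it J. Math. Phys.} {\bf 22} (1981), 2006.
\bibitem{NP} {\sc E. T. Newman and R. Penrose}, New conservation laws for zero rest-mass fields in asymptotically flat space-time, {\it Proc. R. Soc. Lond. A} {\bf 305} (1968), 175.
\bibitem{Perjes} {\sc Z. Perj\'es}, Spinor treatment of stationary space-times, {\it J. Math. Phys.} {\bf 11} (1970), 3383.
\bibitem{Simon} {\sc W. Simon}, The multipole expansion of stationary Einstein--Maxwell fields, {\it J. Math. Phys.} {\bf 25} (1984), 1035.
\bibitem{SimonBeig} {\sc W. Simon and R. Beig}, The multipole structure of stationary space-times, {\it J. Math. Phys.} {\bf 24} (1983), 1163.
\bibitem{Tafel} {\sc J. Tafel}, The Einstein equations and multipole moments at null infinity, arXiv:2105.09372 (2021).
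\bibitem{WalkerPenrose} {\sc M. Walker and R. Penrose}, On quadratic first integrals of the geodesic equations for type $\{22\}$ spacetimes, {\it Commun. Math. Phys.} {\bf 18} (1970), 265.
\bibitem{WuShang} {\sc X. Wu and Y. Shang}, On Newman--Penrose constants of stationary space-times, {\it Class. Quantum Grav.} {\bf 24} (2007), 679.
\bibitem{ZWG} {\sc X. Zhang, X. Wu and S. Gao}, On Newman--Penrose constants of stationary electrovacuum spacetimes, arXiv:0904.2240 (2009).
\end{thebibliography}

\end{document}
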